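\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}

\title[Local Characterizations of Fundamental Transversal Matroids]
{Local Characterizations of \\ Fundamental Transversal Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin, Kung, and de Mier proved that a matroid is a fundamental
  transversal matroid if and only if every nonempty set of cyclic
  flats gives equality in the Mason--Ingleton inequality.  We prove
  that it suffices to check the sets that consist of at most two
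  join-irreducible and at most two meet-irreducible cyclic flats.  The
  bound four is optimal, and we identify the obstruction to lowering
  it: a matroid that gives equality for all sets of at most three
  cyclic flats is a fundamental transversal matroid if and only if no
  minor is a thickened copy of $M(K_4)$.  We also show that four
  cyclic flats suffice for finitary matroids of any rank.
\end{abstract}

\maketitle

\section{Introduction}

Fundamental transversal matroids have both a combinatorial and a
geometric description.  They are the transversal matroids that have a
presentation in which every set contains an element that lies in no
other set.  They are also the matroids that arise by putting an element
at each vertex of a simplex and then adding elements freely to faces.
We work with a third description, which uses \emph{cyclic flats}, the
flats that are unions of circuits.  A matroid is a fundamental
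transversal matroid if and only if it has a \emph{fundamental basis},
that is, a basis $B$ such that $B\cap F$ spans $F$ for every cyclic
flat $F$ (see \cite{aff} and \cite[Section 2]{bkm}).

For a finite nonempty family $\mcF$ of sets in a matroid, with union
$\cup\mcF$ and intersection $\cap\mcF$, let
\begin{equation*}
  \sigma(\mcF)=\sum_{\mcF'\subseteq\mcF}(-1)^{|\mcF'|+1}r(\cup\mcF')
  \qquad\text{and}\qquad
  \delta(\mcF)=\sigma(\mcF)-r(\cap\mcF).
\end{equation*}
Part (1) of the following theorem is due to Mason \cite{mason} and
Ingleton \cite{ing}.  Part (2) is the main result of Bonin, Kung, and
de Mier \cite[Theorem 4.1]{bkm}; it simplifies a characterization by
Brylawski \cite[Proposition 4.2]{aff} that uses all families of
intersections of cyclic flats.

\begin{thm}\label{thm:known}
  A finite matroid is
  \begin{enumerate}
  \item transversal if and only if $\delta(\mcF)\geq 0$ for every
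    nonempty set $\mcF$ of cyclic flats,
  \item a fundamental transversal matroid if and only if
    $\delta(\mcF)=0$ for every nonempty set $\mcF$ of cyclic flats.
  \end{enumerate}
\end{thm}

As shown in \cite{bkm}, one may restrict to antichains, but these can
be exponentially large, and doubly exponential in number, relative to
the size of the ground set.  How large must $\mcF$ be allowed to be in
part (2)?  For two cyclic flats, the equation $\delta=0$ says that they
form a modular pair.  Bonin and de Mier \cite[Section 4]{config} showed
that pairs suffice for lattice path matroids, and they observed that
pairs do not suffice for all transversal matroids.  We know of no
earlier bound for arbitrary matroids.

We show that the answer is four.  Moreover, by our main result, Theorem
\ref{thm:main}, only irreducible members of the lattice of cyclic flats
are needed: a matroid is a fundamental transversal matroid if and only
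if
\begin{equation*}
  \delta(\{J,J',H,H'\})=0
\end{equation*}
for all join-irreducible cyclic flats $J,J'$ and all meet-irreducible
cyclic flats $H,H'$.  For a matroid of rank $r$ on $n$ elements, this
leaves at most $\binom{r+1}{2}\binom{n-r+1}{2}$ equations to check.
The proof constructs a fundamental basis directly and does not use
Theorem \ref{thm:known}.

Section \ref{sec:back} collects the facts that we need about cyclic
flats and about $\sigma$.  Section \ref{sec:four} contains the main
result and a Helly-type corollary.  In Section \ref{sec:three} we show
that four cannot be lowered to three, even if all cyclic flats are
used, and we determine exactly when three suffice.  In Section
\ref{sec:app} we find the optimal bounds for transversal matroids and
for matroids that are both transversal and cotransversal, and we show
that part (1) of Theorem \ref{thm:known} admits no constant bound.  We
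also treat finitary matroids of arbitrary rank there.  The extension of
part (2) to infinite sets in \cite[Section 5]{bkm} assumes that the
rank and the number of cyclic flats are finite; we remove both
assumptions.

In Sections \ref{sec:back} and \ref{sec:four}, matroids have finite
rank but their ground sets may be infinite.  After that they are finite
unless we say otherwise.  For infinite ground sets we take the
existence of a fundamental basis as the definition of a fundamental
transversal matroid.  Undefined terms are as in \cite{ox}, and $[k]$
denotes $\{1,2,\ldots,k\}$.

\section{Background}\label{sec:back}

The cyclic flats of $M$ form a lattice $\mcZ(M)$, in which $F\vee G$ is
$\cl(F\cup G)$ and $F\wedge G$ is the union of the circuits in $F\cap
G$.  Since $M$ has finite rank, every nonempty subset of $\mcZ(M)$ has
minimal and maximal members.  We often use the fact that if a set $Z$
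contains every circuit that is a subset of $Y$, then
\begin{equation}\label{eq:coloop}
  r(Y)=r(Y\cap Z)+|Y-Z|.
\end{equation}
Also, if $F\in\mcZ(M)$ and $C$ is a circuit of $M/F$, then $\cl(F\cup
C)$ is a cyclic flat of rank $r(F)+|C|-1$ that properly contains $F$.

A cyclic flat $J$ is \emph{join-irreducible} if there is a greatest
cyclic flat, $J^-$, that is properly contained in $J$.  A cyclic flat
$H$ is \emph{meet-irreducible} if there is a least cyclic flat, $H^+$,
that properly contains $H$.  Let $\mcJ$ and $\mcH$ be the sets of
join-irreducible and meet-irreducible cyclic flats.  Members of
$\mcJ\cup\mcH$ are \emph{irreducible}.  A cyclic flat that is not in
$\mcJ$ is either $\cl(\emptyset)$ or the join of two smaller cyclic
flats.

\begin{lemma}\label{lem:irr}
  Let $F,G\in\mcZ(M)$ with $F\not\subseteq G$.
  \begin{enumerate}
  \item Some $J\in\mcJ$ satisfies $J\subseteq F$, $J\not\subseteq G$,
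    and $J^-\subseteq G$.
  \item Some $H\in\mcH$ satisfies $G\subseteq H$, $F\not\subseteq H$,
    and $F\subseteq H^+$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take $J$ minimal, and $H$ maximal, among the cyclic flats with the
  first two properties listed.  Then $J^-=J\wedge G$ and $H^+=H\vee F$.
\end{proof}

We call $J\in\mcJ$ and $H\in\mcH$ \emph{partners} if $J\not\subseteq
H$, $J^-\subseteq H$, and $J\subseteq H^+$.  (This is the double arrow
relation of \cite{gw}.)  In that case $J\wedge H=J^-$ and $J\vee
H=H^+$.  Applying Lemma \ref{lem:irr} to $(J,J^-)$ and to $(H^+,H)$
shows that each $J\in\mcJ$ and each $H\in\mcH$ has a partner.

A basis $B$ is \emph{adapted} to a set $X$ if $B\cap X$ spans $X$.  The
next lemma is essentially contained in the proof of \cite[Theorem
3.2]{bkm}.

\begin{lemma}\label{lem:adapt}
  If a basis $B$ is adapted to $X$ and $Y$, then it is adapted to
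  $X\cup Y$ and $X\cap Y$, the pair $(X,Y)$ is modular, and
  $B\cap\cl(X\cup Y)=B\cap(X\cup Y)$.  If $B$ is adapted to every set
  in a finite nonempty family $\mcF$, then $\delta(\mcF)=0$.
\end{lemma}

\begin{proof}
  For an element $e$, let $\Delta(e)$ be the least subset of $B$ that
  spans $e$.  Then $B$ is adapted to $X$ if and only if
  $\Delta(e)\subseteq X$ for all $e\in X$, and this property is
  preserved by unions and intersections.  For such sets we have
  $r(X)=|B\cap X|=|B\cap\cl(X)|$.  The remaining claims follow by
  inclusion-exclusion.
\end{proof}

We extend $\sigma$ and $\delta$ to lists $\mcL=(X_1,\ldots,X_k)$ of
sets by summing over subsets of the index set.  Thus,
$\sigma(X,Y)=r(X)+r(Y)-r(X\cup Y)$.  Part (1) of the next lemma shows
that repeating a set changes neither $\sigma$ nor $\delta$.

\begin{lemma}\label{lem:sigma}
  Let $\mcL=(X_1,\ldots,X_k)$ be a nonempty list of sets.
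  \begin{enumerate}
  \item If $Y$ contains some $X_i$, then
    $\sigma(\mcL,Y)=\sigma(\mcL)$.
  \item For all sets $X$ and $Y$,
    \begin{equation*}
      \sigma(\mcL,\cl(X\cup Y))=\sigma(\mcL,X\cup Y)
      =\sigma(\mcL,X)+\sigma(\mcL,Y)-\sigma(\mcL,X,Y).
    \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $g(Y)=\sum_{S\subseteq[k]}(-1)^{|S|}r\bigl(Y\cup\bigcup_{i\in
    S}X_i\bigr)$.  Then $\sigma(\mcL,Y)=\sigma(\mcL)+g(Y)$ and
  $\sigma(\mcL,X,Y)=\sigma(\mcL)+g(X)+g(Y)-g(X\cup Y)$.  Since $g(Y)$
  depends only on $\cl(Y)$, part (2) follows.  If $X_i\subseteq Y$,
  then the terms of $g(Y)$ cancel in pairs, which gives part (1).
\end{proof}

\section{Characterizations by Four Cyclic Flats}\label{sec:four}

In this section we prove the main result and derive two other forms of
it.  The flats in its statement need not be distinct.

\begin{thm}\label{thm:main}
  For a matroid $M$ of finite rank, the following are equivalent:
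  \begin{enumerate}
  \item $M$ is a fundamental transversal matroid,
  \item $\delta(J,J',H,H')=0$ for all $J,J'\in\mcJ$ and $H,H'\in\mcH$,
  \item $\delta(J,J',H)=\delta(J,H,H')=0$ and $\delta(J,J',H,H')\geq 0$
    for all $J,J'\in\mcJ$ and $H,H'\in\mcH$.
  \end{enumerate}
\end{thm}

Statement (1) implies statement (2) by Lemma \ref{lem:adapt}, and
repeating flats shows that (2) implies (3).  \emph{Until the proof of
  the theorem is complete, we assume statement (3).}  In particular,
$\delta(J,H)=0$ for all $J\in\mcJ$ and $H\in\mcH$.

To see how to construct a fundamental basis, consider $J\in\mcJ$ and
set
\begin{equation*}
  K_J=\{e\in J-J^-\,:\,e\in F\text{ for some }F\in\mcZ(M)
  \text{ with }J\not\subseteq F\}.
\end{equation*}
If $J\not\subseteq F$, then every circuit in $J\cap F$ lies in $J^-$,
so the elements of $(J\cap F)-J^-$ are coloops of $M|(J\cap F)$.  By
Lemma \ref{lem:adapt}, they belong to every fundamental basis.  Thus, a
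fundamental basis must meet $J-J^-$ in a set $B_J$ that satisfies
\begin{equation}\label{eq:adm}
  K_J\subseteq B_J\subseteq J-J^-\qquad\text{and}\qquad
  |B_J|=r(J)-r(J^-).
\end{equation}
We will show that such sets exist and that, however they are chosen,
their union is independent and spans every cyclic flat.

\begin{lemma}\label{lem:first}
  Let $J$ and $H$ be partners.  If $F,G\in\mcZ(M)$ with $J\not\subseteq
  F$ and $G\not\subseteq H$, then $(J\cap F)-H\subseteq G$.
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:irr}, we may enlarge $F$ and shrink $G$ so that
  $F\in\mcH$ and $G\in\mcJ$.  Let $Y=J\cap F$.  Every circuit in $Y$
  lies in $J^-$, and so in $H$.  By equation (\ref{eq:coloop}),
  statement (3), and Lemma \ref{lem:sigma},
  \begin{align*}
    |Y-(H\cup G)|&=|Y-H|-|(Y\cap G)-H|\\
    &=r(Y)-r(Y\cap H)-r(Y\cap G)+r(Y\cap G\cap H)\\
    &\leq\sigma(J,F)-\sigma(J,F,H)-\sigma(J,F,G)+\sigma(J,F,G,H)\\
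    &=\sigma(J,F)-\sigma(J,F,G\vee H).
  \end{align*}
  The last expression is zero since $J\subseteq H^+\subseteq G\vee H$.
\end{proof}

\begin{lemma}\label{lem:choice}
  For each $J\in\mcJ$, some set $B_J$ satisfies conditions
  \emph{(\ref{eq:adm})}.  For every such set and every partner $H$ of
  $J$,
  \begin{enumerate}
  \item[(a)] $|B_J-H|=r(H^+)-r(H)$, and
  \item[(b)] $B_J-H\subseteq G$ for all $G\in\mcZ(M)$ with
    $G\not\subseteq H$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $H$ be any partner of $J$.  Set $s=r(J)-r(J^-)$ and
  $q=r(H^+)-r(H)$, so $\sigma(J,H)=r(J)-q$.  The set $K_J\cap H$ is
  $(J\cap H)-J^-$, and by equation (\ref{eq:coloop}) its size is
  \begin{equation*}
    r(J\cap H)-r(J^-)=\sigma(J,H)-r(J^-)=s-q.
  \end{equation*}
  Any set $B_J$ that satisfies (\ref{eq:adm}) meets $H$ in this set, so
  (a) holds.  Since $|J-J^-|\geq s$, the existence of $B_J$ will follow
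  from the inequality $|K_J-H|\leq q$.

  If every cyclic flat either contains $J$ or is contained in $H$, then
  $K_J-H=\emptyset$ and (b) is clear.  Otherwise, by Lemma
  \ref{lem:irr}, some $H'\in\mcH$ has $J\not\subseteq H'$ and
  $H'\not\subseteq H$.  Lemma \ref{lem:first} gives $K_J-H\subseteq
  H'$, so $K_J-H=(J\cap H')-H$.  Since $J\subseteq H^+\subseteq H\vee
  H'$, we get
  \begin{align*}
    |K_J-H|&=r(J\cap H')-r(J\cap H'\cap H)
    =\sigma(J,H')-\sigma(J,H,H')\\
    &=\sigma(J,H\vee H')-\sigma(J,H)=r(J)-\sigma(J,H)=q.
  \end{align*}
  Thus, in this case $B_J$ must be $K_J$, and (b) follows from Lemma
  \ref{lem:first}.
\end{proof}

Fix any sets $B_J$, for $J\in\mcJ$, that satisfy (\ref{eq:adm}).  Let
$B$ be their union and, for $F\in\mcZ(M)$, let $B(F)$ be the union of
the sets $B_J$ with $J\subseteq F$.  Note that $B$ contains no loops.

\begin{lemma}\label{lem:span}
  For $J\in\mcJ$, we have $B\cap(J-J^-)=B_J$.  For $F\in\mcZ(M)$, the
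  subset $B(F)$ of $F$ spans $F$.
\end{lemma}

\begin{proof}
  Let $e\in B_{J'}\cap(J-J^-)$ with $J'\ne J$.  Since $e\notin(J')^-$,
  we have $J\not\subseteq J'$, so $e\in K_J\subseteq B_J$.  This proves
  the first assertion.

  For the second, induct on $r(F)$.  The only case that is not
  immediate is $F=J\in\mcJ$.  If $C\subseteq B_J$ were a circuit of
  $M/J^-$, then the cyclic flat $\cl(J^-\cup C)$ would be $J$, so
  $|C|=|B_J|+1$, which is impossible.  Thus, $B_J$ is independent in
  $M/J^-$, so $J^-\cup B_J$ spans $J$.  Now $B(J)=B(J^-)\cup B_J$, so
  the result follows.
\end{proof}

We say that an element $e$ is \emph{stray at} $H\in\mcH$ if $e\in
H^+-(H\cup J)$ for some partner $J$ of $H$.  The next lemma shows that
only stray elements can make $B$ dependent.

\begin{lemma}\label{lem:indep}
  Let $I\subseteq B$ and $F\in\mcZ(M)$.  If no element of $I$ is stray
  at any $H\in\mcH$ with $F\subseteq H$, then $I-F$ is independent in
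  $M/F$.
\end{lemma}

\begin{proof}
  Assume the conclusion fails.  Let $H$ be maximal among the cyclic
  flats that contain $F$ and for which $I-H$ is dependent in $M/H$.
  Let $C\subseteq I-H$ be a circuit of $M/H$.  If a cyclic flat $G$
  properly contains $H$, then $C-G$ is a union of circuits of $M/G$, so
  it is empty by the maximality of $H$.  Thus, $\cl(H\cup C)$ is the
  least cyclic flat that properly contains $H$.  Hence $H\in\mcH$,
  $C\subseteq H^+-H$, and $|C|=r(H^+)-r(H)+1$.

  Let $J$ be a partner of $H$.  No element of $C$ is stray at $H$, so
  $C\subseteq J-H$.  Since $J^-\subseteq H$, Lemma \ref{lem:span} gives
  $C\subseteq B_J-H$.  This contradicts Lemma \ref{lem:choice}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  It suffices to show that no element of $B$ is stray at any member of
  $\mcH$.  Indeed, Lemma \ref{lem:indep}, with $F=\cl(\emptyset)$, then
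  shows that $B$ is independent, so by Lemma \ref{lem:span} any basis
  that contains $B$ is fundamental.

  Assume to the contrary that $B$ has a stray element.  Choose
  $J_0\in\mcJ$ minimal such that $B_{J_0}$ has one, and then choose
  $H\in\mcH$ maximal such that some $e\in B_{J_0}$ is stray at $H$.
  Let $J$ be a partner of $H$ with $e\in H^+-(H\cup J)$, and let $H_0$
  be a partner of $J_0$.  We will compute $\sigma(J_0,H_0,H^+)$ in two
  ways.

  Set $I=B(J_0)$ and $I^-=B(J_0^-)$.  By the choice of $J_0$ and $H$
  and by Lemma \ref{lem:indep}, the set $I^--F$ is independent in $M/F$
  for every cyclic flat $F$, and $I-F$ is independent in $M/F$ for
  every cyclic flat $F$ that contains $H^+$.  In particular, $I^-$ is a
  basis of $J_0^-$.  Therefore $I$, which spans $J_0$ and has $r(J_0)$
  elements, is a basis of $J_0$.  Since
  $\sigma(X,F)=r(X)-r_{M/F}(X-F)$ for every set $X$, we get
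  \begin{align}
    \sigma(J_0^-,F)&=|I^-\cap F|
    \quad\text{for all }F\in\mcZ(M),\label{eq:low}\\
    \sigma(J_0,F)&=|I\cap F|
    \quad\text{for all }F\in\mcZ(M)\text{ with }H^+\subseteq F.
    \label{eq:high}
  \end{align}

  Let $f\in I-H_0$, so $f\in B_{J_0}-H_0$.  By Lemma
  \ref{lem:choice}(b), any two cyclic flats that avoid $f$ are
  contained in $H_0$, so their join also avoids $f$.  Since $H$ and $J$
  avoid $e$ but their join $H^+$ does not, it follows that $e\in H_0$.
  It also follows that
  \begin{equation}\label{eq:prime}
    I\cap(H_0\vee H^+)=I\cap(H_0\cup H^+).
  \end{equation}

  Let $X=J_0\cap H_0$ and $I_0=I\cap H_0$.  Every circuit in $X$ lies
  in $J_0^-$, and $X-J_0^-\subseteq K_{J_0}$, so $I_0=I^-\cup(X-J_0^-)$
  and this set is a basis of $X$.  Thus,
  $\sigma(J_0,H_0)=r(X)=|I\cap H_0|$.  With Lemma \ref{lem:sigma} and
  equations (\ref{eq:high}) and (\ref{eq:prime}), this gives
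  \begin{align*}
    \sigma(J_0,H_0,H^+)
    &=\sigma(J_0,H_0)+\sigma(J_0,H^+)-\sigma(J_0,H_0\vee H^+)\\
    &=|I\cap H_0|+|I\cap H^+|-|I\cap(H_0\cup H^+)|\\
    &=|I_0\cap H^+|.
  \end{align*}

  On the other hand, for $F\in\mcZ(M)$, semimodularity and equation
  (\ref{eq:low}) give $r(J_0^-\cap F)\leq|I^-\cap F|$, so by equation
  (\ref{eq:coloop}),
  \begin{equation*}
    r(X\cap F)=r(J_0^-\cap F)+|(X\cap F)-J_0^-|\leq|I_0\cap F|.
  \end{equation*}
  Also, $r(X\cap H\cap J)\geq|I_0\cap H\cap J|$ since $I_0$ is an
  independent subset of $X$.  Using $H^+=H\vee J$, Lemma
  \ref{lem:sigma}, and statement (3), we get
  \begin{align*}
    \sigma(J_0,H_0,H^+)
    &=\sigma(J_0,H_0,H)+\sigma(J_0,H_0,J)-\sigma(J_0,H_0,H,J)\\
    &\leq r(X\cap H)+r(X\cap J)-r(X\cap H\cap J)\\
    &\leq|I_0\cap(H\cup J)|.
  \end{align*}
  Thus, $|I_0\cap H^+|\leq|I_0\cap(H\cup J)|$.  This is impossible
  since $H\cup J\subseteq H^+$ and $e$ is in $I_0\cap H^+$ but not in
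  $H\cup J$.
\end{proof}

The proof gives the following more precise result, which we use in
Section \ref{sec:app}.

\begin{cor}\label{cor:choice}
  If the conditions in Theorem \ref{thm:main} hold, then $|K_J|\leq
  r(J)-r(J^-)$ for all $J\in\mcJ$.  For any sets $B_J$ that satisfy
  \emph{(\ref{eq:adm})} and any $F\in\mcZ(M)$, the set $B(F)$ is a
  basis of $F$.
\end{cor}

We close this section with two characterizations that involve no
alternating sums.  The first is a Helly-type theorem for adapted bases.

\begin{cor}\label{cor:helly}
  For a matroid $M$ of finite rank, the following are equivalent:
  \begin{enumerate}
  \item $M$ is a fundamental transversal matroid,
  \item for all irreducible cyclic flats $F_1,F_2,F_3,F_4$, some basis
    is adapted to all four,
  \item for all irreducible cyclic flats $F_1,F_2,F_3,F_4$, the pair
    $(F_1\cap F_2,\,F_3\cup F_4)$ is modular.
  \end{enumerate}
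\end{cor}

\begin{proof}
  Clearly (1) implies (2), and (2) implies (3) by Lemma
  \ref{lem:adapt}.  Assume (3), and set $X=F_1\cap F_2$ and $U=F_3\cup
  F_4$.  Repeating flats shows that any two irreducible cyclic flats
  form a modular pair, as do $F_1$ and $U$.  By semimodularity,
  \begin{align*}
    \sigma(F_1,F_2,U)
    &=r(X)+r(U)-\bigl(r(F_1\cup U)+r(F_2\cup U)
    -r(F_1\cup F_2\cup U)\bigr)\\
    &\leq r(X)+r(U)-r(X\cup U)=r(X\cap U).
  \end{align*}
  The case $F_3=F_4$ shows that $\delta\leq0$ on triples of irreducible
  cyclic flats.  Also,
  \begin{equation*}
    \sigma(F_1,F_3,F_4)=r(F_1\cap F_3)+r(F_1\cap F_4)-r(F_1\cap U)
    \geq r(F_1\cap F_3\cap F_4)
  \end{equation*}
  by Lemma \ref{lem:sigma}, so $\delta=0$ on these triples.  Finally,
  \begin{align*}
    \sigma(F_1,F_2,F_3,F_4)
    &=r(X\cap F_3)+r(X\cap F_4)-\sigma(F_1,F_2,U)\\
    &\geq r(X\cap F_3)+r(X\cap F_4)-r(X\cap U)
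    \geq r(X\cap F_3\cap F_4).
  \end{align*}
  Thus, statement (3) of Theorem \ref{thm:main} holds.
\end{proof}

\section{Characterizations by Three Cyclic Flats}\label{sec:three}

The cyclic flats of $M(K_4)$ are $\emptyset$, the four triangles, and
the ground set.  The function $\delta$ is zero on every set of at most
three of these flats, but it is $-1$ on the set of all four triangles.
Thus, four cannot be lowered to three in Theorem \ref{thm:main}.  In
this section we show that all such examples are closely related to
$M(K_4)$.

For $t\geq1$, a \emph{$t$-fold $K_4$} is a matroid whose ground set is
partitioned into six $t$-element blocks $P_{ij}$, indexed by the edges
$ij$ of the complete graph on $[4]$, so that
\begin{equation*}
  r\Bigl(\bigcup_{ij\in A}P_{ij}\Bigr)=t\cdot r_{M(K_4)}(A)
\end{equation*}
for every set $A$ of edges.  A matroid is \emph{base-orderable} if for
any bases $B_1$ and $B_2$ there is a bijection $\pi:B_1\to B_2$ such
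that $(B_1-x)\cup\pi(x)$ and $(B_2-\pi(x))\cup x$ are bases for all
$x\in B_1$.  Transversal matroids are base-orderable \cite{bs}, and so
are minors of base-orderable matroids (see \cite[Section 2]{sbo}).
Hence the next theorem shows that three cyclic flats suffice for all
gammoids.

\begin{thm}\label{thm:three}
  Assume that $\delta(\mcF)=0$ for every nonempty set $\mcF$ of at most
  three cyclic flats of $M$.  The following are equivalent:
  \begin{enumerate}
  \item $M$ is a fundamental transversal matroid,
  \item $M$ is base-orderable,
  \item no minor of $M$ is a $t$-fold $K_4$, for any $t\geq1$.
  \end{enumerate}
\end{thm}

The next two lemmas assume the hypothesis of this theorem.  By Lemma
\ref{lem:sigma}, that hypothesis gives, for all $A,F,G\in\mcZ(M)$,
\begin{equation}\label{eq:dist}
  r\bigl(A\cap(F\vee G)\bigr)=r(A\cap F)+r(A\cap G)-r(A\cap F\cap G).
\end{equation}

\begin{lemma}\label{lem:triple}
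  For any cyclic flats $F_1,F_2,F_3$, some basis is adapted to all
  three.
\end{lemma}

\begin{proof}
  We first show that $(F_1\cap F_2,F_1\cap F_3)$ is a modular pair.
  Let $X$ be the union of these two sets, and let $Z$ be the closure of
  the union of the circuits in $X$.  Then $Z$ is a cyclic flat that is
  contained in $F_1\cap(F_2\vee F_3)$ and spanned by $Z\cap X$.
  Equation (\ref{eq:dist}) gives
  \begin{equation*}
    r(Z\cap X)=r(Z)=r(Z\cap F_2)+r(Z\cap F_3)-r(Z\cap F_2\cap F_3).
  \end{equation*}
  Since equation (\ref{eq:coloop}) applies to $Z$ and every subset $Y$
  of $X$, the claim follows.

  Extend one basis of $F_1\cap F_2\cap F_3$ to a basis $B_{ij}$ of each
  set $F_i\cap F_j$.  By the claim and symmetry, $B_{ij}\cup B_{ik}$ is
  independent whenever $\{i,j,k\}=[3]$; extend it to a basis $B_i$ of
  $F_i$.  Then $B_i\cap B_j=B_{ij}$, so the set $B_1\cup B_2\cup B_3$
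  has size
  \begin{equation*}
    \sum_i r(F_i)-\sum_{i<j}r(F_i\cap F_j)+r(F_1\cap F_2\cap F_3).
  \end{equation*}
  Replacing the rank of each intersection by the corresponding value of
  $\sigma$ shows that this number is $r(F_1\cup F_2\cup F_3)$.  Thus,
  $B_1\cup B_2\cup B_3$ is independent, and any basis that contains it
  is as required.
\end{proof}

Given cyclic flats $F_1,F_2,F_3,F_4$, for $\{i,j,k,l\}=[4]$ let
\begin{equation*}
  W_{ij}=F_k\cap F_l\cap(F_i\vee F_j)\qquad\text{and}\qquad
  P_{ij}=W_{ij}-\bigl(F_i\cup F_j\cup(F_k\wedge F_l)\bigr).
\end{equation*}
Let $T$ be the set of elements that lie in at least three of the four
flats.  An element of $P_{ij}$ lies in $F_k$ and $F_l$ but in neither
$F_i$ nor $F_j$, so $T$ and the six sets $P_{ij}$ are pairwise
disjoint.

\begin{lemma}\label{lem:blocks}
  Each set $P_{ij}$ has exactly $-\delta(F_1,F_2,F_3,F_4)$ elements,
  and $W_{ij}\subseteq\cl(T\cup P_{ij})$.
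\end{lemma}

\begin{proof}
  Let $X=F_k\cap F_l$ and $A=F_k\wedge F_l$.  For a set $Y$, let
  \begin{equation*}
    \epsilon(Y)=r\bigl(Y\cap(F_i\vee F_j)\bigr)-r(Y\cap F_i)
    -r(Y\cap F_j)+r(Y\cap F_i\cap F_j).
  \end{equation*}
  Equation (\ref{eq:coloop}) gives $\epsilon(X)=\epsilon(A)+|P_{ij}|$,
  and equation (\ref{eq:dist}) gives $\epsilon(A)=0$.  The first three
  ranks in $\epsilon(X)$ are ranks of intersections of three cyclic
  flats, so they equal the corresponding values of $\sigma$.  Lemma
  \ref{lem:sigma} then gives $\epsilon(X)=-\delta(F_1,F_2,F_3,F_4)$.

  Each element of $W_{ij}-(T\cup P_{ij})$ lies in $A\cap(F_i\vee F_j)$.
  Take a basis that is adapted to $A$, $F_i$, and $F_j$.  By Lemma
  \ref{lem:adapt}, its elements in $A\cap(F_i\vee F_j)$ span that set
  and lie in $A\cap(F_i\cup F_j)$, which is a subset of $T$.
\end{proof}

We also need a form of the modular law: if $(U,G)$ is a modular pair
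and $V\subseteq G$, then
\begin{equation}\label{eq:modlaw}
  G\cap\cl(U\cup V)\subseteq\cl\bigl((U\cap G)\cup V\bigr).
\end{equation}
Indeed, semimodularity shows that $r(U\cup Y)-r(Y)$ is constant for
$U\cap G\subseteq Y\subseteq G$; apply this to $Y=(U\cap G)\cup V$ and
to $Y\cup e$, where $e\in G\cap\cl(U\cup V)$.

\begin{proof}[Proof of Theorem \ref{thm:three}]
  Statement (1) implies (2) by \cite{bs}.  To see that (2) implies (3),
  we adapt the usual argument for $M(K_4)$ (see \cite[Section 3]{sbo}).
  In a $t$-fold $K_4$, consider the bases $B_1=P_{12}\cup P_{23}\cup
  P_{34}$ and $B_2=P_{13}\cup P_{14}\cup P_{24}$.  Let $x\in P_{12}$
  and $y\in B_2$.  If $y\in P_{24}$, then $y\in\cl(B_1-x)$; if $y\in
  P_{13}$, then $x\in\cl(B_2-y)$.  Thus, a bijection $\pi$ as in the
  definition of base-orderability must map $P_{12}$ into $P_{14}$.  By
  symmetry it must also map $P_{34}$ into $P_{14}$, which is
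  impossible.

  Now assume that (1) fails.  By Theorem \ref{thm:main}, there are
  cyclic flats $F_1,F_2,F_3,F_4$ for which $t=-\delta(F_1,F_2,F_3,F_4)$
  is not zero.  By Lemma \ref{lem:blocks}, $t$ is positive and each
  $P_{ij}$ has $t$ elements.  Let $N$ be the restriction of $M/T$ to
  the union of the six sets $P_{ij}$.  We claim that
  \begin{itemize}
  \item[(i)] $P_{14}\cup P_{24}\cup P_{34}$ is independent in $N$, and
  \item[(ii)] $P_{ij}\cup P_{ik}$ spans $P_{jk}$ in $N$ whenever
    $i,j,k$ are distinct.
  \end{itemize}

  For (i), let $Y$ be the set of elements that lie in at least two of
  $F_1,F_2,F_3$.  It contains $T$ and the three sets in (i), so by
  symmetry it suffices to show that each $e\in P_{14}$ is a coloop of
  $M|Y$.  Let $B$ be a basis that is adapted to $F_1,F_2,F_3$, and
  hence to $F_2\cap F_3$.  Since $e$ is a coloop of $M|(F_2\cap F_3)$,
  it is in $B$, and $B-e$ spans $(F_2\cap F_3)-e$.  Since $e\notin
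  F_1$, the set $B-e$ also spans $F_1$.  Thus, $B-e$ spans $Y-e$ but
  not $e$, as needed.

  For (ii), let $l$ be the fourth index and let $e\in P_{jk}$, so $e\in
  F_i\cap F_l\cap(F_j\vee F_k)$.  Set $U=F_k\cap F_l$ and $V=F_j\cap
  F_l$.  Lemmas \ref{lem:triple} and \ref{lem:adapt}, applied to
  $F_j,F_k,F_l$, give $e\in\cl(U\cup V)$.  The same lemmas show that
  $(U,F_i\vee F_j)$ and $(V,F_i\vee F_k)$ are modular pairs.  Since
  $V\cup e\subseteq F_i\vee F_j$, inclusion (\ref{eq:modlaw}) gives
  $e\in\cl(W_{ij}\cup V)$.  Since $W_{ij}\cup e\subseteq F_i\vee F_k$,
  a second application gives $e\in\cl(W_{ij}\cup W_{ik})$.  Now (ii)
  follows from Lemma \ref{lem:blocks}.

  By (ii), the blocks along any path in $K_4$ span the block that joins
  its ends.  Thus, the blocks of each spanning tree span $N$.  By (i),
  $r(N)=3t$, so these blocks form a basis.  For any set $A$ of edges,
  the blocks of a maximal forest in $A$ therefore form a basis of
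  $\bigcup_{ij\in A}P_{ij}$.  Hence $N$ is a $t$-fold $K_4$, and (3)
  fails.
\end{proof}

One might expect that excluding $M(K_4)$ alone would suffice in Theorem
\ref{thm:three}.  In fact, every value of $t$ is needed.  Take six
disjoint $t$-element sets $P_{ij}$ with union $E$, and let
$F_i=P_{jk}\cup P_{jl}\cup P_{kl}$ for $\{i,j,k,l\}=[4]$.  The axioms
for cyclic flats \cite{cyc,sims} show that there is a matroid $M_t$ on
$E$ whose cyclic flats are $\emptyset$, the four sets $F_i$, of rank
$2t$, and $E$, of rank $3t$.  It is the $t$-expansion of $M(K_4)$ in
the sense of Bonin and Long \cite{bl}, and its rank function is
\begin{equation*}
  r(X)=\min\Bigl\{|X|,\ 3t,\ \min_i\bigl(2t+|X-F_i|\bigr)\Bigr\}.
\end{equation*}

\begin{prop}
  The matroid $M_t$ satisfies the hypothesis of Theorem
  \ref{thm:three}, is not transversal, and has no minor that is an
  $s$-fold $K_4$ with $s\ne t$.
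\end{prop}

\begin{proof}
  The values of $\delta$ on two, three, and four of the sets $F_i$ are
  $0$, $0$, and $-t$.  With Lemma \ref{lem:sigma}(1) and Theorem
  \ref{thm:known}(1), this proves the first two assertions.

  Let an $s$-fold $K_4$ be written as $N=M_t/C\del D$ with $C$
  independent and $|C|=3t-3s$.  Let $L$ be the union of the blocks of
  $N$ on a triangle.  Then $|L\cup C|=3t$ and $r(L\cup C)=3t-s$, so
  $r(L\cup C)=2t+|(L\cup C)-F_i|$ for some $i$.  Any element of $L-F_i$
  would be a coloop of $N|L$, which has none.  Thus, $L\subseteq F_i$
  and $|C-F_i|=t-s$.  Any two triangles together span $N$, whereas
  $r(F_i\cup C)\leq3t-s$, so different triangles give different indices
  $i$.  Hence $|C-F_i|=t-s$ for all $i\in[4]$.  Each element of $C$
  lies outside exactly two of the sets $F_i$, so $6(t-s)=4(t-s)$, that
  is, $s=t$.
\end{proof}

\section{Observations and Applications}\label{sec:app}

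We begin with the dual equations.  For a nonempty set $\mcF$ of cyclic
flats, let
\begin{equation*}
  \delta^*(\mcF)=\sum_{\emptyset\ne\mcF'\subseteq\mcF}
  (-1)^{|\mcF'|+1}r(\cap\mcF')-r(\cup\mcF).
\end{equation*}
By the dual of Theorem \ref{thm:known}(1), a matroid is cotransversal
if and only if $\delta^*(\mcF)\geq0$ for all such $\mcF$ (see
\cite[Section 5]{bkm}).  Inverting the definition of $\sigma$ gives
$r(\cup\mcF)=\sum_{\emptyset\ne\mcF'\subseteq\mcF}
(-1)^{|\mcF'|+1}\sigma(\mcF')$, so
\begin{equation}\label{eq:dual}
  \delta^*(\mcF)=\sum_{\emptyset\ne\mcF'\subseteq\mcF}
  (-1)^{|\mcF'|}\delta(\mcF').
\end{equation}
By induction, $\delta^*$ vanishes on all sets of at most four
irreducible cyclic flats if and only if $\delta$ does.  Thus, these
sets also suffice in the dual characterization \cite[Theorem
5.2(2)]{bkm}.  Equation (\ref{eq:dual}) also yields the next result.
Lattice path matroids are both transversal and cotransversal, so part
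(2) extends the result of \cite{config} that we cited in the
introduction.

\begin{cor}\label{cor:classes}
  \begin{enumerate}
  \item A transversal or cotransversal matroid is a fundamental
    transversal matroid if and only if $\delta(\mcF)=0$ for every
    nonempty set $\mcF$ of at most three irreducible cyclic flats.
  \item A matroid that is both transversal and cotransversal is a
    fundamental transversal matroid if and only if every two
    irreducible cyclic flats form a modular pair.
  \end{enumerate}
\end{cor}

\begin{proof}
  The conditions are necessary by Lemma \ref{lem:adapt}.  Under the
  condition in (1), equation (\ref{eq:dual}) gives $\delta=\delta^*$ on
  sets of four irreducible cyclic flats.  One of these two functions is
  nonnegative, so statement (3) of Theorem \ref{thm:main} holds.  Under
  the condition in (2), we have $\delta=-\delta^*$ on sets of three
  irreducible cyclic flats.  Both functions are nonnegative, so both
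  vanish there, and (1) applies.
\end{proof}

The matroids $M(K_{2,n})$, for $n\geq3$, show that these results are
sharp in further ways.  The ground set consists of $n$ series pairs.
The nonempty cyclic flats are the unions of $k\geq2$ pairs, and such a
union has rank $k+1$.  The meet-irreducible cyclic flats are the
complements $H_1,\ldots,H_n$ of the pairs, and
$\delta(H_1,\ldots,H_n)=n^2-(n-1)(n+1)=1$.  For $n=3$, we get a
transversal matroid that is not fundamental although all pairs of
cyclic flats are modular, so three is optimal in Corollary
\ref{cor:classes}(1).  For any $n$, a basis that contains the $i$th
pair and one element of each other pair is adapted to all $H_j$ with
$j\ne i$.  Thus, no bounded number of meet-irreducible cyclic flats
suffices in Theorem \ref{thm:main} or Corollary \ref{cor:helly}.  The
dual matroids show the same for join-irreducible cyclic flats.  We have
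not determined whether three flats of one kind and one of the other
would suffice.

We next count the equations in Theorem \ref{thm:main}.  Let $M$ have
rank $r$ and $n$ elements.  If $B$ is a fundamental basis, then each
cyclic flat is the union of the fundamental circuits with respect to
$B$ that it contains, so each member of $\mcJ$ is the closure of one
such circuit.  Hence $|\mcJ|\leq n-r$.  Duals of fundamental
transversal matroids are fundamental transversal matroids \cite{mlv},
and complementation is an order-reversing bijection from $\mcZ(M)$ to
$\mcZ(M^*)$, so also $|\mcH|\leq r$.  This gives the following result.

\begin{cor}
  A matroid of rank $r$ on $n$ elements is a fundamental transversal
  matroid if and only if $|\mcJ|\leq n-r$, $|\mcH|\leq r$, and the
  equations in Theorem \ref{thm:main}\emph{(2)}, of which there are
  then at most $\binom{r+1}{2}\binom{n-r+1}{2}$, all hold.
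\end{cor}

For comparison, the direct sum of $r$ copies of $U_{1,2}$ has at least
$2^{\binom{r}{\lfloor r/2\rfloor}}$ antichains of cyclic flats.
Theorem \ref{thm:main} also shows that failing to be a fundamental
transversal matroid can always be certified by at most $4n+16$ values
of the rank function: $n+1$ values verify that a given set is a cyclic
flat, and twelve more then determine $\delta$ on four such flats.

The situation for the inequalities in Theorem \ref{thm:known}(1) is
different, since the optimal bound grows with the rank.

\begin{prop}
  A matroid of rank $r$ is transversal if and only if
  $\delta(\mcF)\geq0$ for every nonempty set $\mcF$ of at most $r+1$
  cyclic flats.  For each $r\geq2$, the bound $r+1$ is optimal.
\end{prop}

\begin{proof}
  Define $\beta$ recursively by
  $\beta(X)=r-r(X)-\sum_{Y\in\mcZ(M)\,:\,X\subsetneq Y}\beta(Y)$.  By
  \cite[Theorem 3.2 and Lemma 3.1]{bkm}, $M$ is transversal if and only
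  if $\beta(X)\geq0$ for all sets $X$; also, for nonempty
  $\mcF\subseteq\mcZ(M)$, the sum of $\beta(Y)$ over the cyclic flats
  $Y$ that contain a member of $\mcF$ is $r-\sigma(\mcF)$.

  If $M$ is not transversal, choose $X$ maximal with $\beta(X)<0$.  The
  integers $\beta(Y)$, for the cyclic flats $Y$ that properly contain
  $X$, are nonnegative and have sum greater than $r-r(X)$.  Some set
  $\mcF$ of at most $r+1$ of these flats already gives a sum greater
  than $r-r(X)$.  Thus, $\sigma(\mcF)<r(X)\leq r(\cap\mcF)$, that is,
  $\delta(\mcF)<0$.

  For optimality, take the rank-$r$ matroid whose ground set is the
  disjoint union of $r+1$ circuit-hyperplanes and which has no other
  proper nonempty cyclic flats.  On any $k\geq2$ of these hyperplanes,
  $\delta$ has the value $r-k$.
\end{proof}

Finally, let $M$ be a \emph{finitary} matroid, that is, one whose
circuits are all finite; its rank may be infinite.  A fundamental basis
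$B$ still yields a presentation.  With $\Delta(e)$ as in the proof of
Lemma \ref{lem:adapt}, let $A_b=\{e\,:\,b\in\Delta(e)\}$ for $b\in B$.
A finite independent set $Y$ meets at least $|Y|$ of these sets, while
a circuit $C$ meets at most $|B\cap\cl(C)|=|C|-1$ of them.  By Hall's
theorem, a finite set is therefore independent if and only if it is a
partial transversal of $(A_b\,:\,b\in B)$, and each $b\in B$ lies only
in $A_b$.

\begin{thm}
  A finitary matroid $M$ is a fundamental transversal matroid if and
  only if $\delta(\mcF)=0$ for every nonempty set $\mcF$ of at most
  four cyclic flats of finite rank.
\end{thm}

\begin{proof}
  The proof of Lemma \ref{lem:adapt} shows that the condition is
  necessary.  For the converse, let $\mcZ_0$ be the lattice of cyclic
  flats of finite rank.  For $G\in\mcZ_0$, the cyclic flats of $M|G$
  are the members of $\mcZ_0$ that $G$ contains, so $M|G$ satisfies the
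  conditions in Theorem \ref{thm:main}.

  For each join-irreducible member $J$ of $\mcZ_0$, define $K_J$ as in
  Section \ref{sec:four}, using $\mcZ_0$ in place of $\mcZ(M)$.  For
  $G\in\mcZ_0$ with $J\subseteq G$, let $K_J^G$ be the corresponding
  set for $M|G$.  These sets increase with $G$ and their union is
  $K_J$.  Since $\mcZ_0$ is closed under joins, each finite subset of
  $K_J$ lies in one of them, so Corollary \ref{cor:choice} gives
  $|K_J|\leq r(J)-r(J^-)$.  Thus, we may choose sets $B_J$ that satisfy
  (\ref{eq:adm}).

  For each $G\in\mcZ_0$, the sets $B_J$ with $J\subseteq G$ also
  satisfy (\ref{eq:adm}) in $M|G$, so their union $B(G)$ is a basis of
  $G$ by Corollary \ref{cor:choice}.  Each finite subset of the union
  $B$ of all sets $B_J$ lies in some $B(G)$, so $B$ is independent.
  Every cyclic flat $F$ is the union of the closures of its circuits,
  which are in $\mcZ_0$, so $B\cap F$ spans $F$.  Hence any basis that
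  contains $B$ is fundamental.
\end{proof}

\end{document}
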